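\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\MM}{M\mathcal{M}}
\DeclareMathOperator{\MV}{MV}
\DeclareMathOperator{\MI}{MI}
\DeclareMathOperator{\MD}{MD}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\divisor}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
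\newcommand{\cD}{\mathcal{D}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\oY}{\overline{Y}}
\newcommand{\oD}{\overline{D}}

\begin{document}

\title[Heights of cycles in toric varieties]{Heights of cycles of arbitrary codimension in toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gualdi wrote the height of a hypersurface in a toric variety, for semipositive toric metrics, as an adelic sum of mixed integrals. We prove an exact formula of this kind for every cycle, in any codimension. The height is a finite linear combination of mixed integrals, taken on a larger lattice, of the roof functions of the metrics and of concave functions that depend only on the cycle. We also show that these functions cannot in general be chosen among the duals of Ronkin functions of Laurent polynomials.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

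\section*{Introduction}

Following Maillot's work on canonical metrics \cite{Mail}, Burgos Gil, Philippon and Sombra \cite{BPS} encoded a semipositive toric metrized divisor by a family $(\vartheta_v)_v$ of concave functions on a polytope, its roof functions. They expressed the height of a toric variety through mixed integrals of these functions. Gualdi \cite[Theorem 5.12]{Gua} extended this to the hypersurface $Z$ defined by a Laurent polynomial $f$ in $n$ variables:
\[
h_{\oD_0,\dots,\oD_{n-1}}(Z)=\sum_{v}n_v\MI_M\big(\vartheta_{0,v},\dots,\vartheta_{n-1,v},\rho_{f,v}^\vee\big),
\]
where $\rho_{f,v}^\vee$ is the Legendre-Fenchel dual of the $v$-adic Ronkin function of $f$.

In higher codimension, the Ronkin functions of the equations of a complete intersection do not determine its height \cite{GuaT}. They determine the limit of the heights obtained by translating the hypersurfaces along a generic sequence of torsion points. This was proved by Gualdi and Sombra \cite{GS} in codimension $2$ and by Destic, Hultberg and Szachniewicz \cite{DHS} in general. Other work gives upper bounds for zero-dimensional intersections \cite{MSo}, allows singular metrics on the ambient variety \cite{Per}, or describes tropically the currents and measures attached to a subvariety \cite{Eli,Lin}. To our knowledge, exact formulas by mixed integrals were available only for toric subvarieties, for hypersurfaces, and for the cycles deduced from these by functoriality. By contrast, the degree of any cycle is a linear combination of mixed volumes \cite{FS}. We prove the arithmetic counterpart of this fact.

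\medskip
Let $\big(K,(|\cdot|_v,n_v)_{v\in\fM}\big)$ be an adelic field satisfying the product formula, for instance a global field. Let $\T$ be a split torus of dimension $n$ over $K$ with character lattice $M$. A concave function on a polytope of $M_\R$ is also viewed as one on the same polytope in $M_\R\times\{0\}\subseteq M_\R\times\R^r$, and $g[e]$ stands for $e$ entries equal to $g$.

\begin{introtheorem}\label{main}
Let $Z$ be a cycle of dimension $d$ and codimension $k$ in $\T$. There exist an integer $r\geq0$, real numbers $c_1,\dots,c_J$, lattice polytopes $P_1,\dots,P_J$ in $M_\R\times\R^r$ and continuous concave functions $g_{j,v}$ on $P_j$ with the following property. For every proper toric variety with torus $\T$ and all adelic semipositive toric metrized divisors $\oD_0,\dots,\oD_d$ on it, with roof functions $\vartheta_{i,v}$, the closure of $Z$ is integrable and
\begin{align*}
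h_{\oD_0,\dots,\oD_d}(Z)&=\sum_{v\in\fM}n_v\sum_{j=1}^Jc_j\MI_{M\oplus\Z^r}\big(\vartheta_{0,v},\dots,\vartheta_{d,v},g_{j,v}[k+r]\big)\\
&=\frac{(k+r)!}{k!}\sum_{v\in\fM}n_v\sum_{j=1}^Jc_j\int_{\R^r}\MI_{M}\big(\vartheta_{0,v},\dots,\vartheta_{d,v},g_{j,v}(\cdot,x)[k]\big)\,dx.
\end{align*}
The functions $g_{j,v}$ are piecewise affine for non-archimedean $v$ and zero for almost all $v$. If $K$ has no archimedean place, one can take $r=0$.
\end{introtheorem}

No smoothness, genericity or complete intersection hypothesis is made on $Z$, and the same data serve for all compactifications and all metrics. For $k=1$, Gualdi's theorem says that $r=0$, $J=1$ and $g_{1,v}=\rho_{f,v}^\vee$ work for effective $Z$. A subvariety of the toric boundary is covered by applying Theorem \ref{main} to the orbit containing its generic point.

The most literal extension of Gualdi's theorem would use duals of Ronkin functions of suitable Laurent polynomials, not necessarily equations of $Z$. This is impossible, even with extra variables.

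\begin{introtheorem}\label{nogo}
Let $K=\Q$ and let $Y\subset\mathbb{G}_{\mathrm m}^4$ be the line parametrized by $(z,z-1,z-2,z-3)$. There are no $r\geq0$, real numbers $c_1,\dots,c_J$ and nonzero Laurent polynomials $f_{j,l}$ in $4+r$ variables such that
\[
h_{\oD_0,\oD_1}(Y)=\sum_{v\in\fM}\sum_{j=1}^Jc_j\MI_{\Z^{4+r}}\big(\vartheta_{0,v},\vartheta_{1,v},\rho^\vee_{f_{j,1},v},\dots,\rho^\vee_{f_{j,3+r},v}\big)
\]
for all pairs of adelic semipositive toric metrics on the hyperplane at infinity of $\PP^4$.
\end{introtheorem}

The functions of Theorem \ref{main} are not canonical: our construction uses a resolution of singularities, a partition of unity and a solution of a $dd^c$-equation. The second formula lives on the original lattice, at the price of an integral over a compact set of parameters. We do not know whether a finite formula with $r=0$ always exists over a number field.

\medskip
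The main difficulty is archimedean. Knoerr showed that operators such as the complex Monge-Amp\`ere operator are combinations of real mixed ones with quadratic entries \cite{Kno1}, and that smooth valuations on convex bodies are finite combinations of mixed volumes \cite{Kno2}. The functional defined by a cycle is not smooth, since it is carried by an amoeba with singularities and unbounded tentacles. We use a $dd^c$-potential to cut it into pieces supported in holomorphic charts. On each chart we impose the graph of the tropicalization map by functions $\min(y_j,u_j)$, in the manner of Mikhalkin's tropical modifications \cite{Mik}. Finally, we parametrize each tentacle by winding around it faster and faster, which makes all the polytopes involved bounded.

\medskip
Section \ref{sec convex} contains the convex analysis we need. Section \ref{sec heights} recalls the toric dictionary and isolates the local problem, which is solved in section \ref{sec nonarch} at non-archimedean places and in section \ref{sec arch} at archimedean ones. Theorem \ref{main} is proved in section \ref{sec global} and Theorem \ref{nogo} in section \ref{sec example}.

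\medskip
\noindent\textbf{Terminology and notations.} We adopt the conventions of \cite{Gua} for adelic fields, heights and the map $\trop$, given in coordinates by $-\log|\cdot|$. The lattice dual to $M$ is $N$. Mixed volumes $\MV$, mixed integrals $\MI$ and mixed real Monge-Amp\`ere measures $\MM$ are the polarizations of $n!$ times the volume, $(n+1)!$ times the integral and $n!$ times the Monge-Amp\`ere measure. After rescaling weights and roof functions, we assume that archimedean places induce the usual absolute value of $\CC$. We normalize $dd^c$ by $dd^c\log|z|=\delta_0$. For a fan $\Sigma$, we write $|\Sigma|_e$ for the union of its cones of dimension at most $e$, and $\St(\sigma)$ for the union of its cones containing a cone $\sigma$.

\section{Preliminaries in convex geometry}\label{sec convex}

\subsection{Differences of concave functions}

Let $\cC(N)$ be the set of concave functions $f$ on $N_\R$ that differ by a bounded function from the support function of a lattice polytope $P\subset M_\R$. This support function is the recession function $\rec(f)$, and $f^\vee$ is continuous and concave on $P$. Let $\cD(N)$ be the group of differences of elements of $\cC(N)$. A sequence in $\cD(N)$ converges \emph{tamely} if it is the difference of two uniformly convergent sequences in $\cC(N)$. For example, the mollifications of $f\in\cD(N)$ converge tamely to $f$.

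The number $I(f_0,\dots,f_n):=\MI_M(f_0^\vee,\dots,f_n^\vee)$ and the finite measure $\MM(f_1,\dots,f_n)$ are symmetric and additive in each $f_i\in\cC(N)$, so they extend to $\cD(N)$. On $\cC(N)$, the mass of this measure is the mixed volume of the polytopes. The recursive formula \cite[Theorem 1.6]{Gua} gives
\begin{equation}\label{bounded}
I(F,f_1,\dots,f_n)=-\int_{N_\R}F\,d\MM(f_1,\dots,f_n)\qquad\text{for bounded }F\in\cD(N).
\end{equation}

The operator $\MM$ is local, so it is defined for functions that are locally differences of concave functions. It ignores affine summands and is weakly continuous under locally uniform convergence of concave functions \cite{RT}. For $C^2$ functions it has density $(-1)^n\MD(\Hess f_1,\dots,\Hess f_n)$, where $\MD$ is the polarization of $n!\det$. For linear forms $\ell_1,\dots,\ell_e$ and quadratic forms $A_i$, one has
\begin{equation}\label{rank one}
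\MD(\ell_1^2,\dots,\ell_e^2,A_{e+1},\dots,A_n)=\MD(A_{e+1}|_V,\dots,A_n|_V)
\end{equation}
if the $\ell_i$ are independent and $V$ is their common kernel, with the induced volume. The left hand side is zero if they are dependent. The next three properties follow directly for smooth functions, and by mollification in general.
\begin{enumerate}
\item[(M1)] The measure $\MM(f_1,\dots,f_n)$ vanishes on an open set where $e$ of its entries factor, up to affine functions, through one linear map of rank less than $e$.
\item[(M2)] For an affine automorphism $L$, the pull-back of $\MM(f_1,\dots,f_n)$ by $L$ is $|\det L|^{-1}\MM(f_1\circ L,\dots,f_n\circ L)$.
\item[(M3)] If the $f_i$ also depend on $p\in\R^s$ and $q_1,\dots,q_s$ are $C^2$ functions of one variable, then $\MM(f_1,\dots,f_n,q_1(p_1),\dots,q_s(p_s))$ is the integral of the measures $\MM(f_1(\cdot,p),\dots,f_n(\cdot,p))$ against $\prod_i(-q_i''(p_i))\,dp$.
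\end{enumerate}

The following lemma is a global form of Hartman's composition theorem \cite{Har}.

\begin{lemma}\label{composition}
The group $\cD(N)$ is stable under $\min$. If $b_1,\dots,b_s\in\cD(N)$ are bounded and $a\in C^2(\R^s)$, then $a(b_1,\dots,b_s)\in\cD(N)$.
\end{lemma}
\begin{proof}
The first claim follows from
\[
\min(f^+-f^-,g^+-g^-)=\min(f^++g^-,g^++f^-)-(f^-+g^-).
\]
For the second, $a$ agrees on the range of $(b_1,\dots,b_s)$ with a difference of concave Lipschitz functions. So assume that $a$ is an infimum of affine functions with slopes $\alpha\in[-L,L]^s$, where $L$ is an integer. Write $b_i=b_i^+-b_i^-$ with $b_i^\pm\in\cC(N)$, and put $b=L\sum_i(b_i^++b_i^-)$. Then $a(b_1,\dots,b_s)+b$ is an infimum of functions of the form $\mathrm{const}+\sum_i((L+\alpha_i)b_i^++(L-\alpha_i)b_i^-)$. It is therefore concave, and its difference with $b\in\cC(N)$ is bounded.
\end{proof}

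Let $Q\subset\R^s$ be a product of compact intervals and of copies of $[0,\infty)$. We call a function on $Q$ \emph{regular} if it is a $C^2$ function of the bounded coordinates and of the exponentials $e^{-x}$ of the unbounded coordinates $x$.

\begin{rem}\label{box}
The retraction of $\R$ onto a compact interval belongs to $\cD(\Z)$. So does $e^{-\max(x,0)}$, because $\min(x,0)-e^{-\max(x,0)}$ is concave. By Lemma \ref{composition}, a regular function composed with the coordinatewise retraction onto $Q$ is a bounded element of $\cD(\Z^s)$. In particular $\cD(N)$ contains $C_c^\infty(N_\R)$.
\end{rem}

\begin{defn}\label{elementary}
A map $\Lambda:\cD(N)^{d+1}\to\R$ is \emph{elementary} if it is a finite real linear combination of maps
\[
(\psi_0,\dots,\psi_d)\longmapsto\int_{N_\R\times\R^r}F\,d\MM(\psi_0\circ\pi,\dots,\psi_d\circ\pi,f_1,\dots,f_{n+r-d-1}),
\]
where $\pi$ is the projection to $N_\R$, the functions $F$ and $f_i$ lie in $\cD(N\oplus\Z^r)$, and $F$ is bounded.
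\end{defn}

By \eqref{bounded}, such a map is a combination of mixed integrals. By the symmetry of $I$, its value at a bounded $\psi_0$ is the integral of $\psi_0$ against a finite measure. It is continuous for tame convergence.

\subsection{Minors and graphs}

Let $x_1,\dots,x_m$ be linear coordinates, and let $A=\{a_1,\dots,a_e\}$ and $B=\{b_1,\dots,b_e\}$ be sets of $e$ indices. G{\aa}rding's symmetric Cayley identity \cite[Theorem 2.2]{CSS}, with exponent $1$, says that every symmetric matrix $H$ satisfies
\begin{multline}\label{Cayley}
\sum_{\sigma\in\mathfrak{S}_e}\operatorname{sgn}(\sigma)\MD\big(H[m-e],\Hess(x_{a_1}x_{b_{\sigma(1)}}),\dots,\Hess(x_{a_e}x_{b_{\sigma(e)}})\big)\\=\pm(e+1)!\,(m-e)!\,\det(H_{ij})_{i\notin A,\,j\notin B}.
\end{multline}

\begin{lemma}\label{graph}
Consider a finite sum $\Omega=\sum_qc_q\MD(\,\cdot\,,\dots,\,\cdot\,,\Hess q_1,\dots,\Hess q_{m-d-1})$ over tuples $q$ of quadratic polynomials on $\R^m$, with $c_q\in\CC$. Let $u:U\to\R^n$ be a $C^2$ map on an open set of $\R^m$ such that $\Omega(\Hess u_j(x),\,\cdot\,,\dots,\,\cdot\,)=0$ for all $j$ and $x$. Then, for $\psi_0,\dots,\psi_d\in C^2(\R^n)$, the measure
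\[
\sum_qc_q\MM\big(\psi_0(y),\dots,\psi_d(y),\min(y_1,u_1(x)),\dots,\min(y_n,u_n(x)),q(x)\big)
\]
on $U\times\R^n$ is the image of $(-1)^m\Omega(\Hess(\psi_0\circ u),\dots,\Hess(\psi_d\circ u))\,dx$ by $x\mapsto(x,u(x))$.
\end{lemma}
\begin{proof}
First, $\sum_qc_q\MD(A_1,\dots,A_{d+n},\Hess u_j,\Hess q)=0$ for all quadratic forms $A_i$ on $\R^m\times\R^n$. It suffices to check this when the $A_i$ are squares of independent linear forms, with common kernel $V$. If $V\to\R^m$ is not injective, every term vanishes by \eqref{rank one}. Otherwise, let the linear forms $\ell_1,\dots,\ell_d$ cut out the image of $V$. Then \eqref{rank one} shows that the sum is proportional to $\Omega(\Hess u_j,\ell_1^2,\dots,\ell_d^2)=0$.

Now replace $\min(y_j,u_j)$ by $u_j+\chi(y_j-u_j)$, where $\chi$ is a mollification of $\min(\cdot,0)$. The Hessian of this function is $(1-\chi')\Hess u_j+\chi''\,(dy_j-du_j)^2$, and we have just seen that the first summand does not contribute. By \eqref{rank one}, the modified measure has density
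\[
(-1)^m\prod_{j=1}^n\big(-\chi''(y_j-u_j(x))\big)\cdot\Omega\big(du_x^*\Hess\psi_0(y),\dots,du_x^*\Hess\psi_d(y)\big).
\]
Let $\chi$ tend to $\min(\cdot,0)$, so that $-\chi''$ tends to $\delta_0$. The measures converge, because the entries become locally concave after subtracting a quadratic polynomial independent of $\chi$. Finally, $\Hess(\psi_l\circ u)-du^*\Hess\psi_l$ is pointwise a combination of the $\Hess u_j$, which $\Omega$ annihilates.
\end{proof}

\section{Heights in toric varieties}\label{sec heights}

Throughout sections \ref{sec heights} to \ref{sec global}, $Y\subset\T$ is a closed subvariety of dimension $d$ and codimension $k\geq1$. Its closure in the toric variety under consideration is $\oY$.

\subsection{Metric functions and measures}

Semipositive toric metrics at a place $v$ correspond to functions $\psi_v\in\cC(N)$, through $\psi_v\circ\trop=\log\|s_D\|_v$, and the roof function is $\psi_v^\vee$ \cite[Theorem 4.8.1]{BPS}. An adelic semipositive toric metrized divisor is thus a family $(\psi_v)_v$ in $\cC(N)$ with a common recession function, to which almost all the $\psi_v$ are equal. By an \emph{adelic family} we mean a difference of two such families. By the projection formula \cite[Proposition 3.8]{Gua}, we may always replace a fan by a smooth projective refinement.

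The variety $\oY$ is integrable with respect to any adelic families. Indeed, by additivity we may take very ample divisors, and global sections meeting $\oY$ properly. These have no common zero on $\oY$, and the corresponding Nullstellensatz identities involve finitely many elements of $K$. So, for almost all $v$, the sections extend to the canonical model without common zero on the closure of $Y$, and the local height is zero. We denote the global height by $h(Y;\psi_0,\dots,\psi_d)$.

For $v$-adic metric functions $\psi_1,\dots,\psi_d\in\cD(N)$, the measure $c_1(\oD_1)\wedge\dots\wedge c_1(\oD_d)\wedge\delta_{\oY}$ does not charge the toric boundary \cite[Theorem 1.4.10]{BPS}. Let $\mu_v(\psi_1,\dots,\psi_d)$ be its image in $N_\R$. It depends continuously on the $\psi_i$ for tame convergence, as do local heights, and its mass is $\deg_{D_1,\dots,D_d}(\oY)$. For an adelic family $f$ of bounded functions, the recursive definition of local heights gives
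\begin{equation}\label{variation}
h(Y;f,\psi_1,\dots,\psi_d)=-\sum_vn_v\int_{N_\R}f_v\,d\mu_v(\psi_{1,v},\dots,\psi_{d,v}).
\end{equation}

\subsection{Adapted fans}

Let $\Trop_0(Y)$ be the tropical fan of $Y$ for the trivial absolute value. A smooth projective fan $\Sigma$ is \emph{adapted} if $\Trop_0(Y)\subseteq|\Sigma|_d$. Equivalently, $\oY$ misses the orbits of codimension greater than $d$ \cite{Tev}. Then $\oY$ meets all orbits properly, and $\Trop_0(Y)$ is the Minkowski weight of its class; see \cite{FS} and \cite[Chapter 6]{MSt}.

Fix an adapted fan $\Sigma_0$. The Chow ring of $X_{\Sigma_0}$ is generated by ample classes, so by polarization $[\oY]=\sum_ja_jH_j^k$ with $a_j\in\Q$ and $H_j$ ample toric divisors. Let $\Psi_j$ be the support function of $H_j$ and set
\[
\Phi(\psi_0,\dots,\psi_d):=\sum_ja_j\,I(\psi_0,\dots,\psi_d,\Psi_j[k]).
\]
This vanishes on canonical metrics, since all the roof functions involved are then zero.

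The set $\Trop_0(Y)$ is the intersection of the tropical hypersurfaces of finitely many elements of the ideal of $Y$ \cite[\S2.6 and \S3.2]{MSt}. Their coefficients are units at almost all places. Hence
\begin{equation}\label{good places}
\trop(Y_v^{\mathrm{an}})\subseteq\Trop_0(Y)\qquad\text{for almost all }v.
\end{equation}

\subsection{Metrics concentrated near the boundary}

Let $\Sigma'$ be a smooth projective fan and $\tau$ one of its rays, with primitive generator $v_\tau$. The support function $\kappa_\tau$ of the divisor $V(\tau)$ is $-1$ at $v_\tau$ and $0$ at the other generators. Write $\kappa_\tau=\Psi^+-\Psi^-$ with $\Psi^\pm$ support functions of ample divisors. For $\lambda>0$, let $\kappa_\tau^\lambda$ be a mollification of
\[
\min(\kappa_\tau+\lambda,0)=\min(\Psi^++\lambda,\Psi^-)-\Psi^-
\]
at a scale proportional to $\lambda$ and small enough that $\kappa_\tau^\lambda$ is supported in $\{\kappa_\tau\leq-2\lambda/3\}$. This is a metric function for $V(\tau)$. It is a difference of smooth elements of $\cC(N)$ with recession functions $\Psi^\pm$, and it tends tamely to $\kappa_\tau$ as $\lambda\to0$.

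Given rays $\tau_0,\dots,\tau_d$, put $\kappa^\lambda=(\kappa^\lambda_{\tau_0},\dots,\kappa^\lambda_{\tau_d})$. The intersection of the supports of these functions lies in
\[
S_\lambda:=\{u\in N_\R:\kappa_{\tau_i}(u)\leq-\lambda/2\text{ for all }i\}.
\]
This set is empty if the rays lie in no common cone. If they span a cone $\sigma'\in\Sigma'$ of dimension $d+1$, then $S_\lambda=\St(\sigma')+\lambda w$ with $w=\frac12\sum_iv_{\tau_i}$, and $S_\lambda$ misses $|\Sigma'|_d$.

Suppose in addition that $\Sigma'$ refines a smooth projective fan $\Sigma$ and that $\sigma'\not\subseteq|\Sigma|_{d+1}$. We then call $\sigma'$ a \emph{test cone} for $\Sigma$. The smallest cone $\sigma\in\Sigma$ containing $\sigma'$ has $w$ in its relative interior, and
\begin{equation}\label{deep}
\dim\sigma\geq d+2,\qquad S_\lambda\subseteq\St(\sigma)+\lambda w.
\end{equation}
In particular, the distance from $S_\lambda$ to $|\Sigma|_{d+1}$ tends to infinity with $\lambda$.

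\begin{lemma}\label{vanishing}
Assume that $\Sigma'$ is adapted.
\begin{enumerate}
\item If $\tau_0,\dots,\tau_d$ lie in no common cone, the canonical height of $\oY$ with respect to $V(\tau_0),\dots,V(\tau_d)$ is zero.
\item Suppose that they span a cone of dimension $d+1$. Let $\mathfrak{S}$ be a finite set of places outside which \eqref{good places} holds. For large $\lambda$, the height of $\oY$ is zero for the metrics given by $\kappa^\lambda$ on $\mathfrak{S}$ and canonical elsewhere.
\end{enumerate}
\end{lemma}
\begin{proof}
Order the rays so that $\tau_0,\dots,\tau_e$ are the distinct ones. Take the distinguished sections $s_i$ for $i\leq e$, and complete them to a family meeting $\oY$ properly. In both cases $\oY\cap V(\tau_0)\cap\dots\cap V(\tau_e)$ is empty, so the local height at $v$ is
\[
-\sum_{i=0}^e\int\log\|s_i\|_v\ c_1(\oD_{i+1})\wedge\dots\wedge c_1(\oD_d)\wedge\delta_{\oY\cdot V(\tau_0)\cdots V(\tau_{i-1})}.
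\]
Use the metrics $\kappa^\lambda$. For $i\leq e$, let $B_i\subseteq\oY_v^{\mathrm{an}}$ be the compact set where the canonical norm of $s_i$ is at most $e^{-2\lambda/3}$. It contains the zeros of $s_i$, and $\|s_i\|_v=1$ outside it. The measures above depend locally on the metrics (see \cite[\S5.6 and \S6.9]{CLD} for non-archimedean $v$). So each integral is concentrated on $B_0\cap\dots\cap B_e$, and the local height is zero when this set is empty.

By compactness, this happens for large $\lambda$. By the density of $Y_v^{\mathrm{an}}$ in $\oY_v^{\mathrm{an}}$, it also happens whenever $S_\lambda$ misses $\trop(Y_v^{\mathrm{an}})$. The latter holds for all $\lambda>0$ in case (1), and in case (2) if $v\notin\mathfrak{S}$. Letting $\lambda\to0$ at those places gives the vanishing for the canonical metrics.
\end{proof}

\subsection{Local corrections}

\begin{defn}\label{correction}
An elementary map $\Lambda$ is \emph{negligible} if there is a smooth projective fan $\Sigma$ such that $\lim_{\lambda\to\infty}\Lambda(\kappa^\lambda)=0$ for every test cone for $\Sigma$. It is a \emph{correction at $v$} if it is negligible and
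\begin{equation}\label{local identity}
(\Phi+\Lambda)(f,\psi_1,\dots,\psi_d)=-\int_{N_\R}f\,d\mu_v(\psi_1,\dots,\psi_d)
\end{equation}
for all $f,\psi_1,\dots,\psi_d\in\cD(N)$ with $f$ bounded.
\end{defn}

A test cone for a refinement of $\Sigma$ is a test cone for $\Sigma$. So negligible maps form a vector space.

\begin{lemma}\label{change of metric}
Let $\varphi\in\cC(N)$ and $\Psi=\rec(\varphi)$. If $\varphi$ is piecewise affine with integral slopes, or is a mollification of $\Psi$, then $\Lambda_\varphi:=I(\,\cdot\,,\varphi[k])-I(\,\cdot\,,\Psi[k])$ is elementary, with $r=0$, and negligible.
\end{lemma}
\begin{proof}
By \eqref{bounded},
\[
\Lambda_\varphi(\psi_0,\dots,\psi_d)=\sum_{a=0}^{k-1}\int(\Psi-\varphi)\,d\MM(\psi_0,\dots,\psi_d,\varphi[a],\Psi[k-1-a]).
\]
We claim that, outside a bounded distance from $|\Sigma|_{d+1}$ for a suitable $\Sigma$, the functions $\varphi$ and $\Psi$ locally factor, up to affine functions, through one linear map of rank at most $k-2$. In the first case, take a polyhedral complex on whose cells both are affine. The property holds off the cells of dimension at most $d+1$, and we choose $\Sigma$ so that $|\Sigma|_{d+1}$ contains their recession cones. In the second case, let $\Psi$ be linear on the cones of $\Sigma$. A ball of fixed radius far from $|\Sigma|_{d+1}$ lies in the interior of $\St(\sigma)$ for some $\sigma$ of dimension at least $d+2$, which proves the claim.

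For a test cone and large $\lambda$, every point thus has a neighbourhood on which either this factorization holds or one of the $\kappa^\lambda_{\tau_i}$ vanishes. By (M1), all the measures above are then zero.
\end{proof}

\section{Non-archimedean places}\label{sec nonarch}

For piecewise affine functions with integral slopes and a tropical cycle $C$, we write $\varphi_1\cdots\varphi_e\cdot C$ for the stable intersection of $C$ with their corner loci, and we omit $C$ when it is $N_\R$. For fans, the next lemma follows from \cite{FS}; see also \cite{JY}.

\begin{lemma}\label{tropical}
Let $C$ be a tropical cycle of codimension $k$ in $N_\R$, some dilate of which is defined over $\Q$. Then $C=\sum_lb_l\varphi_l^k$, with $b_l\in\Q$ and $\varphi_l\in\cC(N)$ piecewise affine with integral slopes. If $C$ is a fan, the $\varphi_l$ can be taken to be support functions.
\end{lemma}
\begin{proof}
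After a dilation, every polyhedron of $C$ is defined over $\Q$ and contains a point of $N$. Choose a smooth projective fan in $N_\R\times\R$ in which $N_\R\times\{0\}$ and the closed cones over the polyhedra of $C\times\{1\}$ are unions of cones. Its complex toric variety $\mathcal{X}$ maps to $\PP^1$. The fiber $F$ over $0$ is the union of the orbits whose cones meet $N_\R\times\R_{>0}$. The group $A_k(F)$ is generated by orbit closures, with relations given by divisors of characters \cite{FMSS}. The balancing condition therefore says that the weights of $C$ define a linear form on $A_k(F)$.

Take a general one-parameter subgroup whose flow on $\PP^1$ moves away from $0$. Then $F$ is a union of Bia{\l}ynicki-Birula cells of $\mathcal{X}$. The closures of all cells form a basis of $A_*(\mathcal{X})$, and those in $F$ generate $A_*(F)$. So $A_k(F)\to A_k(\mathcal{X})$ is injective. By Poincar\'e duality, our linear form is the intersection with a class $\sum_lb_lG_l^k$, with $G_l$ ample toric divisors. The restrictions $\varphi_l$ of their support functions to $N_\R\times\{1\}$ have the required property. No lattice index intervenes, since each polyhedron of $C$ contains a lattice point.
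\end{proof}

\begin{proposition}\label{nonarch correction}
Every non-archimedean place $v$ admits a correction $\Lambda_v$ that involves only piecewise affine functions and has $r=0$. For almost all $v$ one can take $\Lambda_v=0$.
\end{proposition}
\begin{proof}
Let $\Trop_v(Y)$ be the tropical cycle of $Y$ at $v$. Suppose first that the $\psi_i\in\cC(N)$ are piecewise affine, with integral slopes and constants in the value group of $\CC_v$. By \cite[Theorem 10.5]{GK}, the Chambert-Loir measure is the product of the first Chern $\delta$-forms. On the chart $Y\subset\T$ these are given by the corner loci of the $\psi_i$, so
\[
\mu_v(\psi_1,\dots,\psi_d)=\psi_1\cdots\psi_d\cdot\Trop_v(Y).
\]
A stable intersection of $n$ corner loci is the corresponding mixed Monge-Amp\`ere measure, both being given by local mixed volumes. Since $v$ is discrete, Lemma \ref{tropical} gives $\Trop_v(Y)=\sum_lb_l\varphi_l^k$, and hence
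\begin{equation}\label{nonarch measure}
\mu_v(\psi_1,\dots,\psi_d)=\sum_lb_l\MM(\psi_1,\dots,\psi_d,\varphi_l[k]).
\end{equation}
This extends to $\cD(N)$ by additivity and uniform approximation.

Comparing total masses shows that the Minkowski weights $\sum_lb_l\rec(\varphi_l)^k$ and $\Trop_0(Y)=\sum_ja_j\Psi_j^k$ have the same degrees against all toric divisors on a common refinement. They are thus equal, and so
\[
\sum_lb_l\MM(\,\cdot\,,\rec(\varphi_l)[k])=\sum_ja_j\MM(\,\cdot\,,\Psi_j[k]).
\]
By \eqref{bounded}, \eqref{nonarch measure} and Lemma \ref{change of metric}, the map $\Lambda_v=\sum_lb_l\Lambda_{\varphi_l}$ is a correction. If \eqref{good places} holds, balancing makes $\Trop_v(Y)$ a fan. We can then take $\varphi_l=\rec(\varphi_l)$, which gives $\Lambda_v=0$.
\end{proof}

\section{Archimedean places}\label{sec arch}

\subsection{Complex integrals as mixed integrals}

The following proposition is the main step of the paper. We fix a basis of $N$.

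\begin{proposition}\label{key}
Let $W$ be a complex manifold of dimension $m\geq d+1$, let $B\subset W$ be a divisor and let $u:W\setminus B\to N_\R$. Assume that each point of $W$ is the centre of a chart in which $B\subseteq\{z_1\cdots z_m=0\}$ and
\[
u=-\sum_i\log|z_i|\,v_i+h(z),\qquad v_i\in N,\quad h\text{ pluriharmonic}.
\]
Let $s$ be a smooth real function and $\alpha$ a smooth real form of bidegree $(m-d-1,m-d-1)$ with compact support in $W$. Then there is an elementary map $\Lambda$ such that, for all smooth $\psi_0,\dots,\psi_d\in\cD(N)$,
\[
\Lambda(\psi_0,\dots,\psi_d)=\int_{W\setminus B}|s|\,\alpha\wedge dd^c(\psi_0\circ u)\wedge\dots\wedge dd^c(\psi_d\circ u),
\]
the integral being absolutely convergent.
\end{proposition}
\begin{proof}
We allow complex coefficients and take real parts at the end. By a partition of unity and a rescaling of coordinates, we may assume that $\alpha=a(z)\,dz_A\wedge d\bar z_{A'}$, with $a$ supported in a chart as above and in $\{|z_i|<e^{-8}\text{ for all }i\}$. Multiplying $h$ and $s$ by a cutoff function equal to $1$ near the support of $a$, we regard them as smooth on $\CC^m$. Write
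\[
z_i=e^{-\zeta_i},\qquad\zeta_i=t_i+\sqrt{-1}\,\theta_i,\qquad u=\sum_it_iv_i+h(z).
\]
Let $\varepsilon_i\in\{0,1,2\}$ count how many of the sets $A$, $A'$ contain $i$, and put $G=|s|\,a\prod_{i\in A}z_i\prod_{i\in A'}\bar z_i$.

\emph{Step 1: passage to real Monge-Amp\`ere measures.} Up to a constant, the integrand is
\[
G\cdot\Omega\big(\Hess(\psi_0\circ u),\dots,\Hess(\psi_d\circ u)\big)\,dt\,d\theta,
\]
where $\Omega$ is the polarization of the minor $\det(\partial^2f/\partial\zeta_i\partial\bar\zeta_j)_{i\notin A,\,j\notin A'}$. Apply \eqref{Cayley} in the linear coordinates $(\zeta,\bar\zeta)$ and expand in $(t,\theta)$. This writes $\Omega$ as in Lemma \ref{graph}, where each $q$ is a tuple of quadratic monomials in $(t,\theta)$ whose product has degree $2+\varepsilon_i$ in the pair $(t_i,\theta_i)$. The form $\Omega$ annihilates Hessians of pluriharmonic functions, so that lemma applies near the support of $G$.

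The measure
\[
\nu_q=\MM\big(\psi_0(y),\dots,\psi_d(y),\min(y_1,u_1),\dots,\min(y_n,u_n),q\big)
\]
on $\R^{2m}\times N_\R$ is invariant under translation of $\theta$ by $2\pi\Z^m$. It is finite over compact subsets of $\R^{2m}$, by Lemma \ref{composition} and Remark \ref{box}. Let $\phi$ be a continuous function of $z$ with compact support in $(\CC^*)^m$. The integral of $\phi$ times our integrand is then a fixed linear combination of the numbers
\[
J_q(\phi)=\int_{(\R^{2m}/2\pi\Z^m)\times N_\R}\phi\,G\,d\nu_q.
\]

\emph{Step 2: winding.} Fix $q$ and let $b_i$ be the degree in $\theta_i$ of the product of its entries. Set $E=\{i:(\varepsilon_i,b_i)\neq(0,2)\}$. For $i\notin E$, the tuple $q$ does not involve $t_i$. For $i\in E$, we introduce parameters $p_i,\xi_i$ and substitute
\begin{equation}\label{winding}
t_i=7p_i+t_i',\qquad\theta_i=e^{p_i}\theta_i'+\xi_i.
\end{equation}
Let $q'$ be the tuple $q$ with $(t_i',\theta_i')$ written in place of $(t_i,\theta_i)$ for $i\in E$. For fixed $(p,\xi)$, let $\nu_q^{p,\xi}$ be defined like $\nu_q$, in the new variables and with $q'$ instead of $q$. Under \eqref{winding}, each entry of $q$ becomes a multiple of the corresponding entry of $q'$ plus an affine function. The product of the multipliers is $\prod_{i\in E}e^{b_ip_i}$. By (M2), the pull-back of $\nu_q$ is therefore $\prod_{i\in E}e^{(b_i-1)p_i}\nu_q^{p,\xi}$.

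Choose nonnegative $\beta,\gamma\in C_c^\infty(\R)$ such that $\beta$ is supported in $[-1,1]$, $\int\beta=1$ and $\sum_{l\in\Z}\gamma(\theta+2\pi l)=1$. Then, for all real $t$ and $\theta$,
\[
\sum_{l\in\Z}\int_{\R^2}7\beta(t-7p)\,\beta\big(e^{-p}(\theta+2\pi l-\xi)\big)\,\gamma(\xi)\,e^{-p}\,d\xi\,dp=1.
\]
Insert this identity in $J_q(\phi)$ for $i\in E$, and $\sum_l\gamma(\theta_i+2\pi l)=1$ for $i\notin E$. Unfolding gives
\begin{equation}\label{unfolded}
J_q(\phi)=\int\Big(\int\phi\,F\,d\nu_q^{p,\xi}\Big)\prod_{i\in E}e^{-p_i}\,dp_i\,d\xi_i,
\end{equation}
where
\[
F=G\prod_{i\notin E}\gamma(\theta_i)\prod_{i\in E}7e^{(b_i-1)p_i}\beta(t_i')\beta(\theta_i')\gamma(\xi_i).
\]

\emph{Step 3: all entries extend to elements of $\cD$.} Let $\R^r$ be the space with coordinates $(t_i,\theta_i)_{i\notin E}$ and $(p_i,\xi_i,t_i',\theta_i')_{i\in E}$. Let $Q\subset\R^r$ be defined by $t_i\geq0$ for $i\notin E$, by $p_i\geq0$ for $i\in E$, and by a large bound on the other coordinates. Where $F\neq0$ one has $t_i>8$ and $p_i>1$, so $F$ is supported in the interior of $Q$.

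For $i\notin E$, the function $z_i$ is regular on $Q$. For $i\in E$, put $\varrho=e^{-p_i}$, so that
\[
z_i=\varrho^7\exp\big(-t_i'-\sqrt{-1}\,(\theta_i'/\varrho+\xi_i)\big).
\]
The function $\varrho^l\exp(\pm\sqrt{-1}\,\theta'/\varrho)$, extended by zero at $\varrho=0$, is $C^2$ for every integer $l\geq5$. Hence $z_i$ is regular. Moreover, $F$ contains $\varrho^{1-b_i}$ multiplied by one of the following factors of $G$:
\[
1\ \ (\text{and then }b_i\leq1),\qquad z_i\text{ or }\bar z_i\ \ (b_i\leq3),\qquad|z_i|^2\ \ (b_i\leq4).
\]
In each case the product is regular. So $F$ is $|s|$ times a regular function, and $s$ is regular. By Lemma \ref{composition} and Remark \ref{box}, the real and imaginary parts of $F$ are bounded elements of $\cD(\Z^r)$.

Each $u_j$ is an integral linear form plus a regular function. The entries of $q'$ are regular, since they involve only bounded coordinates. The functions $-e^{-p_i}$ and $-\xi_i^2/2$ are regular as well. Thus the functions
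\[
\min(y_j,u_j)\ \ (1\leq j\leq n),\qquad q',\qquad-e^{-p_i},\ -\xi_i^2/2\ \ (i\in E)
\]
agree on $N_\R\times Q$ with elements $f_1,\dots,f_{n+r-d-1}$ of $\cD(N\oplus\Z^r)$. By (M3) and locality, \eqref{unfolded} becomes
\[
J_q(\phi)=\int_{N_\R\times\R^r}\phi\,F\,d\MM(\psi_0\circ\pi,\dots,\psi_d\circ\pi,f_1,\dots,f_{n+r-d-1}).
\]
Here $F$ and the $f_l$ depend neither on $\phi$ nor on $\psi_0,\dots,\psi_d$. The measure is finite, so $J_q(\phi)=O(\sup|\phi|)$, which proves absolute convergence. Letting $\phi$ increase to $1$ concludes the proof.
\end{proof}

\subsection{Transversal subvarieties}

We call $\oY\subset X_{\Sigma_0}$ \emph{transversal} if it is smooth and if, at each of its points, the equations of the invariant prime divisors through that point restrict to part of a coordinate system of $\oY$. The fan is then adapted. The next lemma is a variant of a theorem of Luxton and Qu \cite{LQ}.

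\begin{lemma}\label{embedding}
Assume that $K$ has characteristic zero. There are a split torus $\T'=\T\times\T''$ and a closed subvariety $Y'\subset\T'$ that projects birationally to $Y$ and whose closure in some smooth projective toric variety is transversal.
\end{lemma}
\begin{proof}
Let $x_1,\dots,x_n$ be coordinates on $\T$. By resolution of singularities, $Y$ has a smooth projective model $\widetilde Y$ on which $\divisor(x_j)=\sum_ie_{ji}B_i$, with $\sum_iB_i$ a simple normal crossings divisor. Let $s_i$ be the canonical section of $\mathcal{O}(B_i)$. Choose a divisor $A$ such that $A$ and all the $A+B_i$ are very ample. General bases of these linear systems embed $\widetilde Y$ in a product $P$ of projective spaces. By Bertini's theorem, the coordinate hyperplanes and the $B_i$ have normal crossings on $\widetilde Y$.

Each $\mathcal{O}(B_i)$ is the restriction of a line bundle $L_i$ on $P$. Put $L_j'=\bigotimes_iL_i^{-e_{ji}}$, and let $X$ be the fiber product over $P$ of all the bundles $\PP(\mathcal{O}\oplus L_i)$ and $\PP(\mathcal{O}\oplus L_j')$. It is a smooth projective toric variety. The sections $s_i$ and the nowhere vanishing sections $x_j\prod_is_i^{-e_{ji}}$ lift $\widetilde Y$ to $X$. The invariant prime divisors of $X$ that meet $\widetilde Y$ restrict to the $B_i$ and to the coordinate hyperplane sections, so $\widetilde Y$ is transversal. Let $w_i$ and $w_j'$ be the tautological rational sections of $L_i$ and $L_j'$ on $X$. The functions $w_j'\prod_iw_i^{e_{ji}}$ are part of a system of coordinates on the torus of $X$, and they restrict to the $x_j$.
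\end{proof}

\subsection{The archimedean correction}

\begin{proposition}\label{arch correction}
If $\oY\subset X_{\Sigma_0}$ is transversal, every archimedean place admits a correction.
\end{proposition}
\begin{proof}
We work on complex points, with $X=X_{\Sigma_0}$. For smooth $\psi$, put $\omega(\psi)=-dd^c(\psi\circ\trop)$; this is the first Chern form on $\T$. By \cite[Theorem 3.11]{Gua}, the product $\omega(f_1)\wedge\dots\wedge\omega(f_n)$ has image $\MM(f_1,\dots,f_n)$ in $N_\R$.

Let $\varphi_j$ be a mollification of $\Psi_j$. Near a point of an orbit, and up to a linear function, $\varphi_j\circ\trop$ does not depend on the coordinates vanishing on that orbit. So $\varphi_j$ defines a smooth metric on $H_j$, and $\omega_0=\sum_ja_j\omega(\varphi_j)^k$ is a smooth form on $X$ in the class of $\oY$.

Let $\beta\in C_c^\infty(\R)$ be an even probability density, and let $g=\frac12(|\cdot|-|\cdot|*\beta)$. Then $g$ has compact support and $g''=\delta_0-\beta$. On the $i$-th factor of $\T=(\CC^*)^n$, put $s_i=-\log|x_i|$, and let $\nu_i$ be the smooth rotation invariant probability measure whose image by $s_i$ has density $\beta$. Then $dd^cg(s_i)$ is the Haar probability measure of the unit circle minus $\nu_i$.

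By transversality, the action map $\mathrm{act}:\T\times\oY\to X$ is a submersion. So $\omega_1=\mathrm{act}_*(\nu_1\wedge\dots\wedge\nu_n)$ is a smooth closed form on $X$. It is an average of translates of $\delta_{\oY}$, hence cohomologous to $\omega_0$. By the $dd^c$-lemma, $\omega_1=\omega_0+dd^c\eta$ for a smooth real $(k-1,k-1)$-form $\eta$ on $X$.

Set $W_i=\{x_1=\dots=x_{i-1}=1\}\times\oY$. For a $(d+1,d+1)$-form $\Xi$ on $\T$, put
\[
\mathcal{E}(\Xi)=\int_X\eta\wedge\Xi+\sum_{i=1}^n\int_{W_i}g(s_i)\,\nu_{i+1}\wedge\dots\wedge\nu_n\wedge\mathrm{act}^*\Xi.
\]
The function $g(s_i)$ is $|s_i|$ times an element of $C_c^\infty(\R)$, plus another such element. On $X$ and on each $W_i$, characters are locally monomials times units. So Proposition \ref{key} applies to every term, and
\[
E(\psi_0,\dots,\psi_d)=\mathcal{E}\big(\omega(\psi_0)\wedge\dots\wedge\omega(\psi_d)\big)
\]
extends from smooth functions to an elementary map. We claim that $\Lambda=E+\sum_ja_j\Lambda_{\varphi_j}$ is a correction.

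Let $f\in C_c^\infty(N_\R)$, let $\psi_1,\dots,\psi_d$ be smooth, and put $\Theta=(f\circ\trop)\,\omega(\psi_1)\wedge\dots\wedge\omega(\psi_d)$. The function $x\mapsto\int_{x\oY}\Theta$ on $\T$ is invariant under the compact torus. Replacing the Haar measures of the circles by the $\nu_i$, one at a time, we obtain
\[
\int_{\oY}\Theta=\int_X\omega_0\wedge\Theta+\mathcal{E}(dd^c\Theta).
\]
Since $dd^c\Theta=-\omega(f)\wedge\omega(\psi_1)\wedge\dots\wedge\omega(\psi_d)$, this is \eqref{local identity} for such data. Both sides of \eqref{local identity} integrate $f$ against finite measures, so the identity holds for all bounded $f\in\cD(N)$. Mollification removes the smoothness assumption on the $\psi_i$.

By Lemma \ref{change of metric}, it remains to show that $E$ is negligible. Take a test cone for $\Sigma_0$, with $\sigma$ and $w$ as in \eqref{deep}. Let $x_\lambda\in\T$ be the positive real point over $\lambda w$. The set $\trop^{-1}(\St(\sigma))$ is covered by the closed unit polydiscs in the charts of the maximal cones containing $\sigma$. On each of them, $x_\lambda$ multiplies the coordinates that define $V(\sigma)$ by numbers tending to $0$. It fixes the other coordinates, of which there are at most $k-2$. This has two consequences.

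First, $\trop^{-1}(S_\lambda)$ eventually misses any compact set disjoint from $V(\sigma)$. Since $\oY\cap V(\sigma)=\emptyset$, the integrals over the $W_i$ in $E(\kappa^\lambda)$ vanish for large $\lambda$.

Second, $x_\lambda^*\eta$ tends to $0$ uniformly on these polydiscs, because $\eta$ has bidegree $(k-1,k-1)$. Write $\kappa^\lambda_{\tau_i}(\cdot+\lambda w)=\psi_i^+-\psi_i^-$, with smooth $\psi_i^\pm\in\cC(N)$ whose polytopes do not depend on $\lambda$. Let $\omega(\varphi)$, with $\varphi\in\cC(N)$, be a K\"ahler form on $X$. After translating by $x_\lambda$, the integral over $X$ in $E(\kappa^\lambda)$ is bounded by
\[
o(1)\int_{\T}\omega(\varphi)^{k-1}\wedge\bigwedge_{i=0}^d\omega(\psi_i^++\psi_i^-).
\]
The last integral is a mixed volume independent of $\lambda$. Hence $E(\kappa^\lambda)\to0$.
\end{proof}

\section{Global heights of cycles}\label{sec global}

The corrections describe how the height varies with the metrics. We now show that they determine the height itself.

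\begin{theorem}\label{assembly}
Let $\Lambda_v$ be a correction at $v$ for every $v\in\fM$, with $\Lambda_v=0$ for almost all $v$. There are finitely many real numbers $e_l$ and lattice polytopes $Q_l\subset M_\R$ such that
\[
h(Y;\psi_0,\dots,\psi_d)=\sum_vn_v(\Phi+\Lambda_v)(\psi_{0,v},\dots,\psi_{d,v})+\sum_le_l\MV_M(\Delta_0,\dots,\Delta_d,Q_l[k-1])
\]
for all semipositive adelic families $\psi_0,\dots,\psi_d$, with polytopes $\Delta_0,\dots,\Delta_d$.
\end{theorem}
\begin{proof}
Let $R$ be the height minus the sum over $v$; this sum has finitely many nonzero terms. The function $R$ is symmetric and additive in each adelic family. By \eqref{variation} and \eqref{local identity}, it depends only on the underlying toric divisors. Using canonical metrics, one sees that it vanishes if one of them is principal.

Choose a smooth projective refinement $\Sigma$ of $\Sigma_0$ that satisfies Definition \ref{correction} for all the $\Lambda_v$. Let $\Sigma'$ be any smooth projective refinement of $\Sigma$, and let $\tau_0,\dots,\tau_d$ be rays of $\Sigma'$.

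Suppose first that they lie in no common cone, and use canonical metrics. The height vanishes by Lemma \ref{vanishing}(1), and so does $\Phi$. Since $S_\lambda$ is empty, locality gives $\Lambda_v(\kappa^\lambda)=0$ for all $\lambda>0$. Letting $\lambda\to0$, we get $R(V(\tau_0),\dots,V(\tau_d))=0$. By the Danilov-Jurkiewicz presentation of the Chow ring, $R$ therefore induces a linear form on $A^{d+1}(X_{\Sigma'})$. In other words, it is a real Minkowski weight on the cones of dimension $d+1$ of $\Sigma'$ \cite{FS}.

Suppose next that the rays span a cone $\sigma'$ of dimension $d+1$. For $0<\epsilon<\lambda$, pass from $\kappa^\epsilon$ to $\kappa^\lambda$ one entry at a time. By \eqref{bounded} and (M1), each step changes $\Phi$ by an integral concentrated on $S_\epsilon\cap|\Sigma_0|_d$, which is empty. Letting $\epsilon\to0$ shows that $\Phi(\kappa^\lambda)=0$. Now apply Lemma \ref{vanishing}(2), with $\mathfrak{S}$ containing all the places where $\Lambda_v\neq0$. The weight of $\sigma'$ is found to be
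\begin{equation}\label{weights}
R(\sigma')=-\sum_vn_v\Lambda_v(\kappa^\lambda)\qquad\text{for all large }\lambda.
\end{equation}

Since the $\Lambda_v$ are negligible, this weight vanishes unless $\sigma'\subseteq|\Sigma|_{d+1}$. By balancing, it is then constant on the cones that subdivide a given cone of dimension $d+1$ of $\Sigma$. So $R$ is the pull-back of a class in $A^{k-1}(X_\Sigma)_\R$. This class is determined by the values of $R$ on divisors of $X_\Sigma$, and hence does not depend on $\Sigma'$. Write it as $\sum_le_lG_l^{k-1}$ with $G_l$ ample, and let $Q_l$ be the polytope of $G_l$. Intersection numbers of nef toric divisors are mixed volumes, so the formula follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Integrability was shown in section \ref{sec heights}, and the case $k=0$ is \cite[Theorem 5.2.5]{BPS}. Let $k\geq1$. It suffices to write the height of each component $Y$ of $Z$ as a finite linear combination of sums
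\begin{equation}\label{shape}
\sum_vn_v\,I(\psi_{0,v}\circ\pi,\dots,\psi_{d,v}\circ\pi,f_{1,v},\dots,f_{k+r,v}),
\end{equation}
where the $f_i$ are fixed adelic families on $N_\R\times\R^r$, piecewise affine at non-archimedean places. Indeed, $r$ can be increased by adding a variable $x$ and the entry $\min(x,0)$ \cite[Proposition 1.12]{Gua}, so one value of $r$ serves for all terms. By additivity, the $f_i$ can be assumed semipositive. By polarization, they can be assumed equal to a single family $f$. We then take $g_v=f_v^\vee$, and note that the dual of $\psi_{i,v}\circ\pi$ is $\vartheta_{i,v}$, placed on $M_\R\times\{0\}$.

If $K$ has an archimedean place, it has characteristic zero. In that case we replace $Y$ by the variety $Y'$ of Lemma \ref{embedding} and the metric functions by their pull-backs. This preserves the height, by the projection formula, and it preserves the shape \eqref{shape}. We may thus assume that $\oY\subset X_{\Sigma_0}$ is transversal. There are finitely many archimedean places \cite[Lemma 3.3]{Gua}. So, for any $K$, Propositions \ref{nonarch correction} and \ref{arch correction} allow us to apply Theorem \ref{assembly}.

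The contribution of $\Phi$ has the shape \eqref{shape}. A mixed volume $\MV_M(\Delta_0,\dots,\Delta_d,Q_l[k-1])$ is the value, at any chosen place, of an elementary map with $F=1$. Finally, consider a term of an elementary map evaluated at a place $v_0$. Extend its entries to adelic families by using, at all other places, $0$ in place of $F$ and the recession functions in place of the $f_i$. By \eqref{bounded}, the term has the shape \eqref{shape}, up to sign. This proves the first formula. If there is no archimedean place, no variable has been added.

For the second formula, let $g$ be concave on a polytope of $M_\R\times\R^r$. For $\lambda_i\geq0$, let $\vartheta_\lambda=\vartheta_0\lambda_0\boxplus\dots\boxplus\vartheta_d\lambda_d$ be the sup-convolution of the right scalar multiples. By Fubini's theorem,
\[
\int\vartheta_\lambda\boxplus g=\int_{\R^r}\Big(\int\vartheta_\lambda\boxplus g(\cdot,x)\Big)dx,
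\]
where empty slices contribute zero. The left hand side and the inner integral are polynomials in $\lambda$ of bounded degree. Their coefficients of $\lambda_0\cdots\lambda_d$ are respectively
\[
\frac{\MI_{M\oplus\Z^r}(\vartheta_0,\dots,\vartheta_d,g[k+r])}{(k+r)!}\qquad\text{and}\qquad\frac{\MI_M(\vartheta_0,\dots,\vartheta_d,g(\cdot,x)[k])}{k!}.
\]
Comparing them concludes the proof.
\end{proof}

\begin{rem}
By \eqref{weights}, all the data of Theorem \ref{main} are obtained from $\Phi$ and the local corrections, without knowing any height of $Z$ in advance. The theorem also gives toric local heights. Taking canonical metrics at all places but $v$ shows that the $v$-adic toric local height of $Z$ is the sum over $j$ in the first formula, minus its value at the zero roof functions. This extends \cite[Theorem 5.9]{Gua}.
\end{rem}

\section{An example}\label{sec example}

We now show that Ronkin functions do not suffice for the line $Y=\{(z,z-1,z-2,z-3)\}$.

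\begin{proof}[Proof of Theorem \ref{nogo}]
Assume that such a formula exists, and put $m=3+r$. Let $\psi$ be the archimedean metric function of the Fubini-Study metric. Its small perturbations by elements of $C_c^\infty(\R^4)$ remain concave. So \eqref{bounded} and \eqref{variation} give
\begin{equation}\label{Ronkin identity}
\mu_\infty(\psi)=\sum_jc_j\,\pi_*\MM(\psi\circ\pi,\rho_{f_{j,1}},\dots,\rho_{f_{j,m}}).
\end{equation}
Ronkin functions are additive on products and affine for monomials. We may therefore assume that the $f_{j,l}$ are irreducible over $\CC$.

\emph{Step 1: averaging.} Consider one term of \eqref{Ronkin identity}, given by irreducible hypersurfaces $V_1,\dots,V_m$ of $\T'=(\CC^*)^{m+1}$. We also write $\pi$ for the projection to $(\CC^*)^4$. For $t\in(\T')^m$, set $C_t=t_1V_1\cap\dots\cap t_mV_m$. By Kleiman's theorem, for general $t$ all the partial intersections are proper and generically transversal. Apply the Poincar\'e-Lelong formula to one hypersurface at a time and average, as in \cite[\S5]{PR}. This shows that the term is the average of the positive measures
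\[
\pi_*\trop_*\big(\omega(\psi\circ\pi)\wedge\delta_{C_t}\big)
\]
over $t$ in the maximal compact subgroup of $(\T')^m$.

\emph{Step 2: a piece of the amoeba determines $Y$.} Put $u(z)=(-\log|z-a|)_{a=0,\dots,3}$. For $z\notin\R$, the vectors $u_z,u_{\bar z},u_{zz},u_{\bar z\bar z}$ are linearly independent. Indeed, a combination of $(z-a)^{-1}$, $(\bar z-a)^{-1}$, $(z-a)^{-2}$ and $(\bar z-a)^{-2}$ has a numerator of degree at most $3$ in $a$, so it cannot have four zeros unless it is trivial. Let $A$ be the real analytic surface onto which $u$ embeds a small disc disjoint from $\R$.

Let $C\subset(\CC^*)^4$ be an irreducible curve of which a subset of positive area tropicalizes into $A$. By real analyticity, so does a small disc of $C$, with coordinate $x$. There $\trop=u\circ\phi$ for a nonconstant real analytic function $\phi$. Since $\trop$ is harmonic on $C$,
\[
0=u_z\,\phi_{x\bar x}+u_{\bar z}\,\bar\phi_{x\bar x}+u_{zz}\,\phi_x\phi_{\bar x}+u_{\bar z\bar z}\,\bar\phi_x\bar\phi_{\bar x}.
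\]
Hence $\phi_x\phi_{\bar x}=0$, and $\phi$ is holomorphic or antiholomorphic. As $u(\bar z)=u(z)$, we may take it holomorphic. The coordinates of $C$ then have the same moduli as the holomorphic functions $\phi-a$. So $C$ is a translate of $Y$.

\emph{Step 3: tangent directions.} The left hand side of \eqref{Ronkin identity} gives positive mass to $A$. By Steps 1 and 2, there are a term and a set of $t$ of positive Haar measure for which some component of $C_t$ projects dominantly to a translate of $Y$. This set is Zariski dense in $(\T')^m$. The incidence variety
\[
\{(x,t):x\in C_t\}\simeq\T'\times V_1\times\dots\times V_m
\]
is irreducible of dimension $\dim(\T')^m+1$, so the union of these components is Zariski dense in it.

Identify all tangent spaces of $\T'$ by translation, and consider the rational map
\[
\Gamma:V_1\times\dots\times V_m\dashrightarrow\PP^3,\qquad(x_1,\dots,x_m)\longmapsto d\pi\big(T_{x_1}V_1\cap\dots\cap T_{x_m}V_m\big).
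\]
On the components above, $\Gamma$ is generically defined and gives the tangent directions of $Y$. By density, the closure of its image is the twisted cubic parametrized by $\big((z-a)^{-1}\big)_{a=0,\dots,3}$.

Now fix general values of all the $x_l$ but one. The intersection of the tangent hyperplanes then stays in a fixed plane, so $\Gamma$ takes its values in a line of $\PP^3$. A twisted cubic contains no line, so $\Gamma$ is constant in each variable. It is therefore constant, which is a contradiction.
\end{proof}

\end{document}
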